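\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\sg}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Conservative solutions for the $b$-family]
{Global conservative solutions for the periodic $b$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic $b$-family of shallow water equations for $1<b<3$.
Every initial condition in $W^{1,p}$, $p=2/(b-1)$, is shown to have a unique
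maximal conservative solution, which continues through wave breaking for as
long as its amplitude is bounded. Although no conserved energy is available
when $b\neq2$, we prove that this solution is global for a dense $G_\delta$
set of initial data. For $b=3/2$ we prove that it is global for all initial
data and grows at most exponentially.
\end{abstract}
\maketitle

\section{Introduction}

The $b$-family of Degasperis, Holm, and Hone \cite{DHH} and of Holm and
Staley \cite{HS} consists of the equations
\begin{equation}\label{eq:b}
  m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
or, in nonlocal form,
\begin{equation}\label{eq:bP}
  u_t+uu_x+P_x=0,\qquad P-P_{xx}=\frac b2u^2+\frac{3-b}2u_x^2 .
\end{equation}
They are asymptotically equivalent models of shallow water waves for all
$b\neq-1$ \cite{DGH}. The integrable members are the Camassa--Holm (CH)
equation, $b=2$, and the Degasperis--Procesi equation, $b=3$. We consider
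the Cauchy problem $u|_{t=0}=u_0$ on the circle $\T=\R/L\mathbb Z$, for an
arbitrary period $L$ and $1<b<3$, and we write
\[
  \lambda=\frac{b-1}2\in(0,1),\qquad p=\frac1\lambda\in(1,\infty).
\]

In this range the slope of a smooth solution can become unbounded in finite
time \cite{EY,GLT}. For the CH equation the solution has a global,
time-reversible continuation past such wave breaking, called the conservative
solution. It was constructed by Bressan and Constantin \cite{BC} and by Holden
and Raynaud \cite{HR,HRper}, and its uniqueness is due to Bressan, Chen, and
Zhang \cite{BCZ}. There are similar theories for the Novikov equation
\cite{CCL} and its relatives with higher nonlinearities \cite{CSZ}. All of
them obtain global existence from the conservation of the $H^1$ norm, and the
entropy solutions of Coclite and Karlsen \cite{CK} for $b=3$ rest on a
conserved quantity equivalent to the $L^2$ norm. For the other values of $b$
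in our range no conserved quantity that controls the amplitude is known, and
\eqref{eq:b} is not a metric Euler equation \cite{ES}. The global existence
results that we know of for these values, see \cite{EY,GLT,Molinet}, impose
sign conditions on $m$ which exclude breaking.

The purpose of this paper is to construct global conservative solutions in the
absence of an energy. We prove three results. First, for every $b\in(1,3)$
and $u_0\in W^{1,p}(\T)$ there is a unique maximal conservative solution, and
it can cease to exist only if $u$ itself becomes unbounded
(Theorem~\ref{th:wp}). Secondly, for every such $b$ the solution is global for
a dense $G_\delta$ set of data (Theorem~\ref{th:generic}). In comparison, the
data whose momentum $m$ has one sign are nowhere dense. Thirdly, for $b=3/2$
the solution is global for \emph{all} data (Theorem~\ref{th:32}). We do not
decide whether exceptional data with finite lifespan exist when
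$b\notin\{3/2,2\}$.

An important tool is the two-component system
\begin{equation}\label{eq:two}
  m_t+um_x+bu_xm+2\lambda\rho\rho_x=0,\qquad
  \rho_t+u\rho_x+2\lambda u_x\rho=0,
\end{equation}
which Escher, Henry, Kolev, and Lyons \cite{EHKL} derived for waves with
constant vorticity. For $b=2$, a positive density $\rho$ prevents breaking
\cite{CI,GY}, and Grunert, Holden, and Raynaud \cite{GHR} showed, by a
stability argument in Lagrangian coordinates, that the conservative CH solution
is the limit of these smooth solutions as the density vanishes. We use their
method of approximation in Corollary~\ref{cor:vanish}.

We now outline the arguments. If $y(t,\xi)$ are the characteristics, then
$q=y_\xi^\lambda$ solves a linear equation of second order in time, and
breaking corresponds to a simple zero of $q$. Such powers of the Jacobian were
used for related equations by Lenells \cite{Lenells} and Preston
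\cite{Preston}. In Section~\ref{sec:lagr} we remove the pressure, which may be
unbounded when $b>2$, from the Lagrangian equations. We then show that the
lifespan is lower semicontinuous with respect to a weak convergence of the
data that allows rapid oscillations. Section~\ref{sec:back} identifies the
Lagrangian solutions with the conservative ones.

Complex values of $q$ give solutions of \eqref{eq:two}, and these are global
(Section~\ref{sec:two}). The bounds deteriorate as the density tends to zero,
so they do not pass to the limit. The main observation of
Section~\ref{sec:generic} is that one can also approximate in the opposite
direction. If we add to $u_0'$ a rapid oscillation of size $\eps$ with one
particular distribution of values, then the solution of the \emph{scalar}
equation follows the solution of \eqref{eq:two} with initial density $\eps$.
Hence an arbitrarily small perturbation makes the lifespan as long as we like.

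For $b=3/2$ we find in Section~\ref{sec:32} a bound that is uniform in the
density. It comes from a third order spectral problem which, for $\rho=0$, is a
rescaling of the one found by Hone and Wang \cite{HW} for the Novikov equation,
see also \cite{HLS}. Spectral quantities yield a priori bounds for integrable
equations, as in the work of Killip, Vi\c san, and Zhang \cite{KVZ}. Here the
Floquet exponent is not conserved, but its time derivative is bounded by a
multiple of its square root.

\section{Eulerian formulation}\label{sec:euler}

We write $\sg a=|a|^{p-2}a$ and
\[
  f=\frac b2u^2-P .
\]
Note that $(3-b)/2=1-\lambda$. The Green's function $K$ of $1-\partial_x^2$ on
$\T$ is Lipschitz and bounded below by a positive constant. A smooth solution
of \eqref{eq:bP} satisfies $u_{xt}+uu_{xx}+\lambda u_x^2=f$, and therefore
\begin{equation}\label{eq:balance}
  (|u_x|^p)_t+(u|u_x|^p)_x=pf\sg{u_x}.
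\end{equation}
For $b=2$ this is the balance law that singles out the conservative solutions
of the CH equation \cite{BCZ}.

\begin{definition}\label{def:cons}
Let $u_0\in W^{1,p}(\T)$. A conservative solution on $[0,T)$ with initial data
$u_0$ is a continuous function $u$ on $[0,T)\times\T$ such that $u(0)=u_0$,
\[
  u\in L^\infty_{\rm loc}([0,T);W^{1,p}(\T)),\qquad
  u_x\in L^2_{\rm loc}([0,T)\times\T),
\]
equation \eqref{eq:bP} holds in the sense of distributions, and
\[
  \iint\big(|u_x|^p(\psi_t+u\psi_x)+pf\sg{u_x}\psi\big)\,dx\,dt
  +\int|u_0'|^p\psi(0,x)\,dx=0
\]
for all $\psi\in C_c^\infty([0,T)\times\T)$.
\end{definition}

For such a solution $P$, $P_x$, and $f$ belong to
$L^1_{\rm loc}([0,T);C(\T))$. Smooth solutions are conservative. We only
consider $t\geq0$, since negative times follow from the symmetry
$u(t,x)\mapsto-u(-t,x)$. Given $u_0$, we set
\begin{equation}\label{eq:phi0}
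  \phi_0(\xi)=\int_0^\xi u_0\,dx,\qquad v_0=u_0'-\phi_0,\qquad M=\phi_0(L).
\end{equation}

\section{Solutions in Lagrangian coordinates}\label{sec:lagr}

\subsection{The Lagrangian system}

Assume for the moment that $u$ is smooth. Let $y_t=u(t,y)$, $y(0,\xi)=\xi$,
and put
\[
  U=u\circ y,\qquad q=y_\xi^\lambda,\qquad r=(u_x\circ y)\,q .
\]
Then
\begin{equation}\label{eq:qr}
  q_t=\lambda r,\qquad r_t=(f\circ y)\,q,\qquad
  y_\xi=|q|^p,\qquad U_\xi=\sg q\,r .
\end{equation}
Define $\phi$ by
\begin{equation}\label{eq:phit}
  \phi_t=\tfrac12U^2-P\circ y,\qquad \phi|_{t=0}=\phi_0 .
\end{equation}
Since $U_t=-P_x\circ y$, the functions $\phi_\xi$ and $Uy_\xi$ have the same
time derivative, so they are equal. In terms of $s=r-\phi q$ the pressure drops
out of \eqref{eq:qr}:
\begin{equation}\label{eq:qs}
  q_t=\lambda(s+\phi q),\qquad s_t=\lambda\big(U^2q-\phi(s+\phi q)\big).
\end{equation}
The initial value of $(q,s)$ is $(1,v_0)$. In order to describe oscillating
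data, we let the initial value depend on a second label $\theta$.

\begin{definition}\label{def:datum}
A datum is a pair $(z,M)$ with $M\in\R$ and
$z=(z_1,z_2)\in L^p((0,L)\times(0,1);\R^2)$ such that
$\iint|z_1|^p\,d\theta\,d\xi=L$. We write $(z_n,M_n)\rightharpoonup(z,M)$ if
$M_n\to M$ and
\[
  \iint F(\xi,z_n(\xi,\theta))\,d\theta\,d\xi\to
  \iint F(\xi,z(\xi,\theta))\,d\theta\,d\xi
\]
for every continuous function $F$ on $[0,L]\times\R^2$ that satisfies
$F(\xi,ae)=|a|^pF(\xi,e)$ for all $a\in\R$ and $e\in\R^2$.
\end{definition}

Convergence in $L^p\times\R$ implies this convergence. Fix a datum. For a
continuous $2\times2$ matrix function $S$ on $[0,L]$, put $(q,s)=Sz$ and
\[
  Y(\xi)=\int_0^\xi\!\!\int_0^1|q|^p\,d\theta\,d\xi',\qquad
  A(\xi)=\int_0^\xi\!\!\int_0^1s\sg q\,d\theta\,d\xi'.
\]
We define $\Psi(S)=(U,\phi)$ by
\begin{equation}\label{eq:Psi}
\begin{aligned}
  (U\pm\phi)(\xi)&=e^{\pm Y(\xi)}\Big(c_\pm+\int_0^\xi e^{\mp Y}dA\Big),\\
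  c_\pm&=\frac1{e^{\pm L}-1}\Big(\pm M-e^{\pm L}\int_0^Le^{\mp Y}dA\Big).
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:bvp}
  \phi_\xi=UY_\xi,\qquad U_\xi=A_\xi+\phi Y_\xi .
\end{equation}
If $Y(L)=L$, then $\Psi(S)$ is the only solution of \eqref{eq:bvp} with
\begin{equation}\label{eq:bc}
  U(L)=U(0),\qquad \phi(L)=\phi(0)+M .
\end{equation}
The Lagrangian system is the equation for the fundamental matrix of
\eqref{eq:qs},
\begin{subequations}\label{eq:sys}
\begin{gather}
  S_t=\lambda\begin{pmatrix}\phi&1\\U^2-\phi^2&-\phi\end{pmatrix}S,
  \label{eq:lin}\\
  (U,\phi)(t)=\Psi(S(t)),\qquad S(0)=\mathrm{Id}.\label{eq:closure}
\end{gather}
\end{subequations}
Solutions are understood to be $C^1$ in time with values in $C([0,L])$. They
satisfy $\det S=1$ and, by \eqref{eq:bvp}, $Y_t(t,\xi)=U(t,\xi)-U(t,0)$. From
\eqref{eq:Psi} we have $|U(t,L)-U(t,0)|\le C|Y(t,L)-L|$ on compact time
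intervals. Thus $Y(t,L)=L$ by Gronwall's lemma, and \eqref{eq:bc} holds for
all $t$.

\subsection{Existence and stability}

The map $\Psi$ is bounded and H\"older continuous on bounded sets, with
constants that depend on the datum only through bounds for $|M|$ and
$\norm z_{L^p}$. For $p<2$ it need not be Lipschitz, but this is repaired by
integration in time. We write $Z=(U,\phi)$ and $\gamma=\min\{1,p-1\}$, and we
use the operator norm for matrices.

\begin{lemma}\label{lem:trans}
For each $R\ge1$ there are $\ell_0\in(0,1]$ and $C$ with the following
property. Let $I$ be an interval of length $\ell\le\ell_0$. Let $S$ and
$\tilde S$ have determinant one and solve \eqref{eq:lin} on $I\times[0,L]$ with
coefficients $Z,\tilde Z\in L^\infty(I;C([0,L]))$, and assume that
$S,\tilde S,Z,\tilde Z$ are bounded by $R$. Put $\delta=\sup|S-\tilde S|$. If
$e$ is a unit vector, $(q,s)=Se$, and $(\tilde q,\tilde s)=\tilde Se$, then for
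every $\xi$
\begin{equation}\label{eq:trans}
  \int_I|q|^{p-2}\,dt\le C,\qquad
  \int_I|\sg q-\sg{\tilde q}|\,dt\le C\ell^\gamma\delta .
\end{equation}
Consequently, with a constant that also depends on bounds for $|M|$ and
$\norm z_{L^p}$,
\begin{equation}\label{eq:PsiLip}
  \int_I\norm{\Psi(S(t))-\Psi(\tilde S(t))}_{L^\infty}\,dt
  \le C\ell^\gamma\delta .
\end{equation}
\end{lemma}

\begin{proof}
For $p\ge2$ the estimates \eqref{eq:trans} are clear, so let $p<2$. Put
$c=1/(16R^2)$ and choose $\ell_0$ so that $S(\cdot,\xi)$ varies by at most $c$
on $I$. We may assume $\delta\le c$, since otherwise the second estimate is
trivial, while for the first one we can take $\tilde S=S$. By the mean value
theorem it suffices to prove $\int_I|q_a|^{p-2}dt\le C\ell^{p-1}$ for
$q_a=q+a(\tilde q-q)$, $0\le a\le1$.

If $|q|\ge2c$ throughout $I$, then $|q_a|\ge c$ and we are done. Otherwise
$|q|\le3c$ and $|\tilde q|\le4c$ on $I$. As $\det S=1$, we have $|Se|\ge1/R$.
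Hence $s$ and $\tilde s$ have one and the same sign on $I$ and have modulus at
least $1/R-4c\ge3/(4R)$, whereas $|\phi q|$ and $|\tilde\phi\tilde q|$ are at
most $1/(4R)$. By \eqref{eq:qs}, $q_a$ is monotone with
$|\partial_tq_a|\ge\lambda/(2R)$, which gives the claim because $p>1$.

Finally, by \eqref{eq:Psi} the integrand in \eqref{eq:PsiLip} is at most
$C\norm{Y_\xi-\tilde Y_\xi}_{L^1}+C\norm{A_\xi-\tilde A_\xi}_{L^1}$. We apply
\eqref{eq:trans} with $e=z/|z|$ and integrate against $|z|^p\,d\theta\,d\xi$.
\end{proof}

\begin{theorem}\label{th:lagr}
For each datum the system \eqref{eq:sys} has a unique maximal solution, defined
on an interval $[0,T_*)$. If $T_*<\infty$, then $(U,\phi)$ is unbounded.

If $(z_n,M_n)\rightharpoonup(z,M)$ and $T<T_*$, then for large $n$ the
solutions for $(z_n,M_n)$ have lifespan greater than $T$, and
$(S_n,U_n,\phi_n)\to(S,U,\phi)$ uniformly on $[0,T]\times[0,L]$.
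\end{theorem}

\begin{proof}
Let $S(t_0)$ have determinant one and be bounded by $R_0$. Choose $R\ge2R_0$
such that $\Psi$ is bounded by $R$ on the ball of radius $2R_0$, and let
$I=[t_0,t_0+\ell]$. The functions $Z\in L^1(I;C([0,L]))$ that are bounded by
$R$ form a complete metric space. If $\ell$ is small, the solution $S_Z$ of
\eqref{eq:lin} with the given value at $t_0$ is bounded by $2R_0$, and
$\sup|S_Z-S_{\tilde Z}|\le C\norm{Z-\tilde Z}_{L^1(I;L^\infty)}$. By
\eqref{eq:PsiLip}, $Z\mapsto\Psi(S_Z)$ is a contraction for some $\ell$ that
depends only on $R_0$ and on bounds for $|M|$ and $\norm z_{L^p}$. This gives
existence and uniqueness. If $T_*<\infty$ and $Z$ is bounded, then $S$ is
bounded and the solution extends beyond $T_*$, which is impossible.

Let $\Psi_n$ correspond to $(z_n,M_n)$. For $F$ as in
Definition~\ref{def:datum}, the functions
$\xi\mapsto\int_0^\xi\int_0^1F(\xi',z_n)\,d\theta\,d\xi'$ converge uniformly.
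Indeed, we may assume $F\ge0$, and then they are distribution functions of
measures that converge weakly to a measure without atoms. For fixed $S$ we
apply this to $Y_n$ and then to $\int_0^\xi e^{\mp Y}dA_n$, and we obtain
$\Psi_n(S)\to\Psi(S)$ uniformly. Since $\norm{z_n}_{L^p}$ is bounded, the maps
$\Psi_n$ are equicontinuous on bounded sets. The convergence is therefore
uniform on the compact set $\{S(t)\mid0\le t\le T\}$.

Now let $R_0=1+\sup_{t\le T}\norm{S(t)}_{L^\infty}$ and suppose that
$S_n(t_0)\to S(t_0)$. For large $n$ the solution $S_n$ exists and is bounded by
$R$ on $I$, where $\ell$ and $R$ do not depend on $n$ or $t_0$. By
\eqref{eq:PsiLip} for $\Psi_n$, the supremum $\delta_n$ of $|S_n-S|$ for
$t\in I\cap[0,T]$ satisfies $\delta_n\le C\ell^\gamma\delta_n+o(1)$. We fix
$\ell$ with $C\ell^\gamma\le1/2$ and reach $T$ in finitely many steps.
\end{proof}

\section{Between Lagrangian and Eulerian coordinates}\label{sec:back}

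To $u_0\in W^{1,p}(\T)$ we associate the datum $z=(1,v_0)$, with $v_0$ and $M$
as in \eqref{eq:phi0}. It does not depend on $\theta$, and
$\Psi(\mathrm{Id})=(u_0,\phi_0)$. We denote its lifespan by $T_*(u_0)$. Let
\begin{equation}\label{eq:y}
  y(t,\xi)=\xi+\int_0^tU(t',\xi)\,dt',
\end{equation}
so that $y_\xi=Y_\xi$, and extend $y-\xi$ and $U$ periodically in $\xi$.

\begin{proposition}\label{prop:exist}
The formula $u(t,y(t,\xi))=U(t,\xi)$ defines a conservative solution on
$[0,T_*(u_0))$ with initial data $u_0$. The relations \eqref{eq:qr} and
\eqref{eq:phit} hold with $r=s+\phi q$.
\end{proposition}

\begin{proof}
By \eqref{eq:bvp} we have $y_\xi=|q|^p$ and $U_\xi=\sg qr$. Thus $y(t,\cdot)$
is nondecreasing and onto, and $U$ is constant on every interval on which $y$
is constant. It follows that $u$ is well defined and continuous. The change of
variables $x=y(t,\xi)$ shows that $u(t)$ is absolutely continuous, that
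$u_x\circ y=r/q$ almost everywhere on $\{q\ne0\}$, and that
\[
  \int_\T|u_x|^p\,dx\le\int_0^L|r|^p\,d\xi,\qquad
  \int_\T u_x^2\,dx=\int_{\{q\neq0\}}|q|^{p-2}r^2\,d\xi .
\]
The first quantity is locally bounded in time, and the second is locally
integrable by \eqref{eq:trans}. Since $(q,s)\ne0$, the zeros of $q(\cdot,\xi)$
are simple. Hence, for almost every $t$, we have $y_\xi>0$ almost everywhere.

The function $t\mapsto\sg q$ is absolutely continuous with derivative
$(1-\lambda)|q|^{p-2}r$. By \eqref{eq:trans}, $Y_\xi$ and $A_\xi$ belong to
$W^{1,1}_{\rm loc}([0,T_*);L^1(0,L))$. The map $(Y_\xi,A_\xi)\mapsto(U,\phi)$
in \eqref{eq:Psi} is smooth from $L^1$ to $W^{1,1}$, so $U$ and $\phi$ belong
to $W^{1,1}_{\rm loc}([0,T_*);W^{1,1}(0,L))$. Put $\hat P=\frac12U^2-\phi_t$.
From \eqref{eq:qs} and \eqref{eq:bvp} we get $r_t=(\frac b2U^2-\hat P)q$ and
\[
  \hat P_\xi=-U_ty_\xi,\qquad
  U_{t\xi}=(\sg qr)_t=\Big((1-\lambda)\frac{r^2}{q^2}+\frac b2U^2-\hat P\Big)y_\xi .
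\]
By \eqref{eq:bc}, both $\hat P$ and $U_t$ take equal values at $0$ and $L$. For
almost every $t$, the function $\hat P\circ y^{-1}$ is therefore the periodic
solution of the second equation in \eqref{eq:bP}. Hence $\hat P=P\circ y$ and
$U_t=-P_x\circ y$, which proves \eqref{eq:qr} and \eqref{eq:phit}. Finally,
$|r|^p=|u_x\circ y|^py_\xi$ almost everywhere, and
\[
  (Uy_\xi)_t=\big((uu_x-P_x)\circ y\big)y_\xi,\qquad
  (|r|^p)_t=\big((pf\sg{u_x})\circ y\big)y_\xi .
\]
We multiply by $\psi(t,y)$, integrate by parts in $t$, and change variables.
This yields the weak forms of \eqref{eq:bP} and \eqref{eq:balance}.
\end{proof}

For the converse we select characteristics by means of the balance law. This
is the method of Bressan, Chen, and Zhang \cite{BCZ}.

\begin{proposition}\label{prop:unique}
Let $u$ be a conservative solution on $[0,T)$ with initial data $u_0$. Then
$T\le T_*(u_0)$, and $u$ agrees with the solution of
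Proposition~\ref{prop:exist}.
\end{proposition}

\begin{proof}
We regard all functions as periodic functions on $\R$.

\emph{Step 1: Characteristics.} By Definition~\ref{def:cons} there is a weakly
continuous family of measures $\mu(t)\ge dx$, equal to $(1+|u_x|^p)\,dx$ for
$t=0$ and for almost every $t$, such that
\[
  \mu_t+(u\mu)_x=g,\qquad g=u_x+pf\sg{u_x}.
\]
Here $|g|\le k(t)(1+|u_x|^p)$ with $k\in L^1_{\rm loc}([0,T))$. Fix
$\vartheta\in C_c^\infty(\R)$ with integral one, and let $B(t,\cdot)$ be the
primitive of $\mu(t)$ with $\int\vartheta B\,dx=0$. The distribution
$\Gamma=B_t+u\mu$ satisfies $\Gamma_x=g$ and
$\int\vartheta\Gamma\,dx=\int\vartheta u\,d\mu(t)$. It is thus a function in
$L^1_{\rm loc}([0,T);C(\R))$.

Let $X(t,\beta)$ be the unique $x$ with $B(t,x-)\le\beta\le B(t,x+)$. The
function $X$ is continuous, and it is $1$-Lipschitz in $\beta$. For almost
every $t$, the function $G(t,\beta)=\Gamma(t,X(t,\beta))$ is $k(t)$-Lipschitz
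in $\beta$, and $\Gamma=G(t,B)$. Let $\beta(t,\xi)$ solve
\[
  \beta_t=G(t,\beta),\qquad\beta(0,\xi)=B(0,\xi),
\]
and put $y=X(t,\beta)$ and $U=u(t,y)$. Uniqueness for this equation gives
$\beta(t,\xi+L)=\beta(t,\xi)+\mu(t)([0,L))$, so $y(t,\xi+L)=y(t,\xi)+L$.

We claim that $y_t=U$. Fix $\xi$ and $t_0$, let $y_0=y(t_0,\xi)$, and take
$c>u(t_0,y_0)$. Near $(t_0,y_0)$ we have
$B_t+cB_x=\Gamma+(c-u)\mu\ge G(t,B)$. Hence, for almost every small $\eta>0$,
the function $D(t)=B(t,y_0+\eta+c(t-t_0))$ satisfies $D'\ge G(t,D)$ in the
sense of distributions on an interval $(t_0,t_1)$ independent of $\eta$. By
weak continuity, $\liminf_{t\downarrow t_0}D(t)>\beta(t_0,\xi)$. Gronwall's
lemma gives $D>\beta$ almost everywhere, and so
$y(t,\xi)\le y_0+\eta+c(t-t_0)$ on $(t_0,t_1)$. We let $\eta\to0$ and argue in
the same way for $c<u(t_0,y_0)$. Thus the right derivative of $y$ is the
continuous function $U$, and the claim follows.

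Next, $U_t=-P_x\circ y$. Indeed, if $j_\eps$ is a standard mollifier in $x$,
then
\[
  \frac d{dt}(j_\eps*u)(t,y)=-(j_\eps*P_x)(t,y)
  +\int j_\eps(y-x)\big(u(t,y)-u(t,x)\big)u_x(t,x)\,dx .
\]
The last term is bounded by $C\int_{|x-y|<\eps}u_x^2\,dx$, which tends to zero
in $L^1_{\rm loc}([0,T))$.

\emph{Step 2: The linear equation.} By the Lipschitz bounds, $\beta(t,\cdot)$
and $y(t,\cdot)$ are nondecreasing and absolutely continuous. We differentiate
the integrated equations for $y$, $U$, and $\beta$ with respect to $\xi$ and
use Fubini's theorem. Write $w=u_x\circ y$ and $\hat f=f\circ y$. For almost
every $\xi$ we obtain representatives of $y_\xi,U_\xi,\beta_\xi$ that are
absolutely continuous in time and satisfy, for almost every $t$,
\begin{gather*}
  U_\xi=wy_\xi,\qquad\beta_\xi=(1+|w|^p)y_\xi,\\
  y_{\xi t}=U_\xi,\qquad U_{\xi t}=\big((1-\lambda)w^2+\hat f\big)y_\xi,\qquad
  |\beta_{\xi t}|\le k\beta_\xi .
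\end{gather*}
Fix such a $\xi$. Then $\beta_\xi>0$ for all $t$, so the open set
$O=\{t\mid y_\xi>0\}$ has full measure. On $O$ the functions $q=y_\xi^\lambda$
and $r=U_\xi y_\xi^{\lambda-1}$ satisfy
\[
  q_t=\lambda r,\qquad r_t=\hat fq,\qquad |r|^p=\beta_\xi-y_\xi .
\]
Near a zero of $y_\xi$ the continuous function $\beta_\xi-y_\xi$ is positive.
There $q$ is strictly monotone on each component of $O$, so no component has
both of its endpoints in this neighborhood. Since $O$ is dense, the zero is
isolated, and the one-sided limits of $r$ at it are opposite numbers. If we
change the sign of $(q,r)$ at each zero, we get an absolutely continuous
solution of \eqref{eq:qr} on $[0,T)$.

\emph{Step 3: Conclusion.} Define $\phi$ by \eqref{eq:phit} and put
$s=r-\phi q$. As in Section~\ref{sec:lagr}, we find $\phi_\xi=Uy_\xi$ and
\eqref{eq:qs}. Let $S$ be the fundamental matrix of \eqref{eq:qs}. Then
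$(q,s)=S(1,v_0)$ and $Y(L)=L$, and $(U,\phi)$ satisfies \eqref{eq:bvp} and
\eqref{eq:bc}. Hence $S$ solves \eqref{eq:sys} on $[0,T)$, and
Theorem~\ref{th:lagr} applies.
\end{proof}

\begin{theorem}\label{th:wp}
Let $1<b<3$. Each $u_0\in W^{1,p}(\T)$ has a unique maximal conservative
solution $u$, defined on $[0,T_*(u_0))$. If $u_0^n\to u_0$ in $W^{1,p}(\T)$ and
$T<T_*(u_0)$, then $T<T_*(u_0^n)$ for large $n$, and $u^n\to u$ uniformly on
$[0,T]\times\T$. If $T_*(u_0)<\infty$, then $u$ is unbounded.
\end{theorem}

\begin{proof}
The first statement follows from the two propositions. The second follows from
Theorem~\ref{th:lagr} and the inequality
\begin{equation}\label{eq:unif}
  |u^n(t,y_n)-u(t,y_n)|\le|U_n-U|+|u(t,y)-u(t,y_n)| .
\end{equation}

Suppose that $T_*<\infty$ and that $U$ is bounded. By Theorem~\ref{th:lagr} we
get a contradiction if we show that $\phi$ is bounded. Let the indices $1$ and
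$2$ denote evaluation at $\xi_1$ and $\xi_2$. By \eqref{eq:bvp}, the difference
$\phi_1-\phi_2$ is bounded. For $\Lambda=q_1s_2-q_2s_1$, \eqref{eq:qs} gives
\[
  \Lambda_t=\lambda(\phi_1-\phi_2)(q_1r_2+q_2r_1)+\lambda(U_2^2-U_1^2)q_1q_2 .
\]
As $\int|q|^pd\xi=L$, we get
$\norm{\Lambda_t}_{L^p}\le C(1+\norm r_{L^p})$. On the other hand,
$\int\sg qr\,d\xi=0$ by \eqref{eq:bc}, so that
\[
  Lr_2=\int_0^L\sg{q_1}\big(\Lambda+(\phi_2-\phi_1)q_1q_2\big)\,d\xi_1
\]
and $\norm r_{L^p}\le C(1+\norm\Lambda_{L^p})$. By Gronwall's lemma,
$\norm r_{L^p}$ is bounded, and hence so is $\norm{u_x}_{L^p}$.

The function $|q|^p\arctan(r/q)$, extended by zero where $q=0$, is absolutely
continuous in time. We differentiate it by \eqref{eq:qr} and integrate in
$\xi$:
\begin{align*}
  \frac d{dt}\int_\T\arctan u_x\,dx
  &=\int_\T\Big(u_x\arctan u_x+\frac{f-\lambda u_x^2}{1+u_x^2}\Big)dx\\
  &\le C-\big(\min_\T P\big)\int_\T\frac{dx}{1+u_x^2}.
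\end{align*}
The last integral has a positive lower bound by Chebyshev's inequality, and
$0\le\max P\le C\min P$ by the bounds on $K$. Therefore
$\int_0^{T_*}\norm P_{L^\infty}dt<\infty$, and $\phi$ is bounded by
\eqref{eq:phit}.
\end{proof}

\section{Smooth solutions of the two-component system}\label{sec:two}

Let $u_0\in C^\infty(\T)$ and $\eps>0$. With the notation \eqref{eq:phi0},
consider the datum $(z^\eps,M)$, where
\begin{equation}\label{eq:zeps}
  z^\eps(\xi,\theta)=c_p^{-1/p}\re\big(e^{2\pi i\theta}(1,v_0(\xi)+i\eps)\big),
  \qquad c_p=\int_0^1|\cos2\pi\theta|^p\,d\theta .
\end{equation}
The next result is auxiliary, and we claim no priority for it. The conserved
integral in its proof is an analogue of the invariant
$\int m^{-1/b}(1+m_x^2/(bm)^2)\,dx$ of positive solutions of \eqref{eq:b}, see
\cite{DHH2}.

\begin{proposition}\label{prop:two}
The solution of \eqref{eq:sys} for the datum $(z^\eps,M)$ is global. With $y$
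as in \eqref{eq:y}, the formulas $u\circ y=U$ and
$\rho\circ y=\eps y_\xi^{-2\lambda}$ define a smooth solution of
\eqref{eq:two} on $[0,\infty)\times\T$, with $\rho>0$ and initial data
$(u_0,\eps)$.
\end{proposition}

\begin{proof}
In this proof $(q,s)$ is the complex vector $S(1,v_0+i\eps)$, and $r=s+\phi q$.
Since $\det S=1$, we have $\im(\bar qs)=\eps$, so $q$ never vanishes.
Integration in $\theta$ gives
\[
  y_\xi=Y_\xi=|q|^p,\qquad A_\xi=|q|^p\re(s/q).
\]
In particular $\Psi(\mathrm{Id})=(u_0,\phi_0)$. If $S$ is of class $C^k$ in
$(t,\xi)$, then so are $Z$ and $Z_\xi$ by \eqref{eq:Psi} and \eqref{eq:bvp},
and then so are $S_t$ and $S_\xi$ by \eqref{eq:lin}. Hence all functions are
smooth on $[0,T_*)\times[0,L]$.

We have $q_t=\lambda r$ and $r_t=\hat fq$, where $\hat f=\lambda U^2+\phi_t$,
with the periodic initial value $(1,u_0'+i\eps)$. By \eqref{eq:bc}, $U$ and
$\hat f$ take equal values at $0$ and $L$. Moreover, $U_\xi=|q|^p\re(r/q)$ and
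$\hat f_\xi=bUU_\xi+U_t|q|^p$. By induction, all $\xi$-derivatives of
$q,r,U,\hat f$ agree at the two endpoints. Thus $u$ and $\rho$ are smooth and
periodic.

Write $\zeta=r/q=w+i\varrho$. Then $w=u_x\circ y$ and
$\varrho=\eps|q|^{-2}=\rho\circ y$, and \eqref{eq:qs} gives
\begin{equation}\label{eq:ric}
  (\zeta-\phi)_t=\lambda(U^2-\zeta^2).
\end{equation}
The imaginary part is the second equation in \eqref{eq:two}. Since
$(w-\phi)_\xi=-(m\circ y)y_\xi$, the $\xi$-derivative of the real part is the
first one. That equation can be written as $u_t+uu_x+P_x=0$ with
\[
  P=K*\Big(\frac b2u^2+(1-\lambda)u_x^2+\lambda\rho^2\Big).
\]
Comparing its $x$-derivative with the real part of \eqref{eq:ric}, we see that
\eqref{eq:phit} holds with this $P$.

Put $V=(\zeta-\phi)_\xi/\varrho$. From \eqref{eq:ric}, $U_\xi=wy_\xi$, and
$\phi_\xi=Uy_\xi$ we obtain
\[
  V_t=-2i\lambda(\varrho V+Uy_\xi),\qquad
  \im V=\frac{\varrho_\xi}\varrho=-2\lambda\frac{y_{\xi\xi}}{y_\xi}.
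\]
Hence $(|V|^2)_t=8\lambda^2Uy_{\xi\xi}$, and
\[
  \frac d{dt}\int_0^L\big(|V|^2+4\lambda^2y_\xi^2\big)\,d\xi
  =8\lambda^2\int_0^L(Uy_\xi)_\xi\,d\xi=0 .
\]
So $(\log y_\xi)_\xi$ is bounded in $L^2$. As $y_\xi$ has mean value one, both
$y_\xi$ and $\varrho$ stay between two positive constants. From
$(m\circ y)y_\xi=-\varrho\re V$ we infer that $m$ is bounded in $L^2$, so $u$,
$u_x$, and $P$ are bounded. By \eqref{eq:phit}, $\phi$ is bounded on bounded
time intervals, and Theorem~\ref{th:lagr} gives $T_*=\infty$.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $u_0^n\in C^\infty(\T)$ converge to $u_0$ in $W^{1,p}(\T)$, and let
$\eps_n\downarrow0$. Let $(u^n,\rho^n)$ be the solution of \eqref{eq:two} with
initial data $(u_0^n,\eps_n)$ given by Proposition~\ref{prop:two}. Then $u^n$
converges to the conservative solution with initial data $u_0$, uniformly on
$[0,T]\times\T$ for every $T<T_*(u_0)$.
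\end{corollary}

\begin{proof}
The data \eqref{eq:zeps} converge in $L^p$ to
$c_p^{-1/p}\cos(2\pi\theta)(1,v_0)$. By homogeneity, this function gives the
same integrals in Definition~\ref{def:datum} as $(1,v_0)$. Now apply
Theorem~\ref{th:lagr} and \eqref{eq:unif}.
\end{proof}

\section{Global solutions for generic initial data}\label{sec:generic}

\begin{theorem}\label{th:generic}
Let $1<b<3$. For every $T>0$ the set $\{u_0\mid T_*(u_0)>T\}$ is open and dense
in $W^{1,p}(\T)$. Consequently, the initial data whose conservative solution is
global form a dense $G_\delta$ set.
\end{theorem}

\begin{proof}
The set is open by Theorem~\ref{th:wp}. To prove that it is dense, take
$u_0\in C^\infty(\T)$ and $\eps>0$. Consider the distribution of
$-\tan2\pi\theta$ under the probability measure
$c_p^{-1}|\cos2\pi\theta|^p\,d\theta$ on $(0,1)$. Let $g$ be a function on
$(0,1)$ that has this distribution under Lebesgue measure, for instance the
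quantile function, and extend it with period one. Then
\[
  \int_0^1|g|^p\,d\theta=c_p^{-1}\int_0^1|\sin2\pi\theta|^p\,d\theta=1,
\]
and $g$ has mean zero because its distribution is symmetric. Therefore
\[
  u_0^n(x)=u_0(x)+\eps\int_0^xg(nx'/L)\,dx',\qquad n\in\mathbb N,
\]
belongs to $W^{1,p}(\T)$. It converges to $u_0$ uniformly, and
$\norm{(u_0^n-u_0)'}_{L^p}=\eps L^{1/p}$.

The datum of $u_0^n$ is $(z_n,M_n)$, where $M_n\to M$ and
\[
  z_n(\xi)=\big(1,\,v_0(\xi)+\eps g(n\xi/L)+o(1)\big)
\]
with an error that is uniform in $\xi$. Let $F$ be as in
Definition~\ref{def:datum}. On each of the $n$ periods of $g(n\xi/L)$ we freeze
$v_0$ and the first argument of $F$. By continuity and homogeneity this changes
$F(\xi,z_n)$ by $o(1)(1+|g(n\xi/L)|^p)$. Hence
\begin{align*}
  \lim_{n\to\infty}\int_0^LF(\xi,z_n)\,d\xi
  &=\iint F\big(\xi,(1,v_0+\eps g(\theta))\big)\,d\theta\,d\xi\\
  &=\iint F\big(\xi,(1,v_0-\eps\tan2\pi\theta)\big)
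     \frac{|\cos2\pi\theta|^p}{c_p}\,d\theta\,d\xi\\
  &=\iint F(\xi,z^\eps)\,d\theta\,d\xi .
\end{align*}
Thus $(z_n,M_n)\rightharpoonup(z^\eps,M)$. The limit has infinite lifespan by
Proposition~\ref{prop:two}, so Theorem~\ref{th:lagr} gives $T_*(u_0^n)>T$ for
large $n$. Since $\eps$ is arbitrary and smooth functions are dense, the set is
dense. The last assertion follows from Baire's theorem.
\end{proof}

\section{Global solutions for all initial data when $b=3/2$}\label{sec:32}

In this section $b=3/2$, so that $\lambda=1/4$ and $p=4$. Constants $C$ depend
only on $L$.

\begin{theorem}\label{th:32}
Let $b=3/2$. For every $u_0\in W^{1,4}(\T)$ the conservative solution is
global, and
\begin{equation}\label{eq:growth}
  \norm{u(t)}_{W^{1,4}}\le C\norm{u_0}_{W^{1,4}}
  \exp\big(Ct\norm{u_0}_{W^{1,4}}\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

We first prove the corresponding estimate for a smooth solution of
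\eqref{eq:two} with $\rho>0$. With $H=\rho^2$, and with primes for
$x$-derivatives, the system reads
\begin{equation}\label{eq:mH}
  m_t=-um'-\tfrac32u'm-\tfrac14H',\qquad H_t=-(uH)' .
\end{equation}

\subsection{A spectral problem}

At a fixed time, consider the linear system
\begin{equation}\label{eq:spec}
  \psi'=-\omega,\qquad\omega'=\omega-2m\chi-H^2\psi,\qquad
  \chi'=(\tfrac12+H)\chi-m\psi .
\end{equation}
Every nonzero solution satisfies
\[
  \big(e^{-x}(\psi\omega-\chi^2)\big)'
  =-e^{-x}(\omega^2+H^2\psi^2+2H\chi^2)<0 .
\]
Hence the solution operator from $x=L$ to $x=0$ maps the nonzero points of the
convex cone $\{\psi\ge0,\ \omega\ge0,\ \psi\omega\ge\chi^2\}$ into its
interior. By the Krein--Rutman theorem \cite{KR}, the spectral radius of a
linear map with this property is an algebraically simple eigenvalue, with an
eigenvector in the interior of the cone. We obtain a Floquet solution that lies
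in the interior for all $x$ and can be chosen to depend smoothly on $t$. For
this solution the functions
\[
  \sigma=\omega/\psi,\qquad d=\chi/\psi,\qquad\tau=\sigma-d^2>0
\]
are periodic, and \eqref{eq:spec} gives
\begin{gather}
  \sigma'=\sigma+\sigma^2-2md-H^2,\qquad d'=(\tfrac12+H+\sigma)d-m,
  \label{eq:sd}\\
  \tau'=\tau+\tau^2-(d^2+H)^2 .\label{eq:tau}
\end{gather}
We define
\[
  \Phi=\int_\T\sigma\,dx=\int_\T(\tau+d^2)\,dx,\qquad
  \mathcal N=\norm u_{W^{1,4}}+\norm\rho_{L^4}.
\]

\begin{lemma}\label{lem:coerc}
We have $\Phi\le C\mathcal N^2$ and $\mathcal N\le Ce^{C\Phi}$.
\end{lemma}

\begin{proof}
Let $n=u'+\frac12u+\frac34(\frac12-\partial_x)^{-1}u$. Then $n'=\frac12n-m$ and
$\norm n_{L^4}\le C\mathcal N$. By \eqref{eq:sd}, the positive function
$R=\tau+(n-d)^2=\sigma-2nd+n^2$ satisfies
\[
  R'=R+\sigma R-(H^2+2ndH+n^2\sigma).
\]
Since $|d|\le|n|+\sqrt R$ and $\sigma\le2n^2+2R$, the expression in parentheses
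is at most $3(H^2+n^4)+3n^2R$. We divide by $a+R$, where $a=\mathcal N^2$, and
integrate:
\[
  \int_\T\frac{\sigma R}{a+R}\,dx
  \le\int_\T\Big(\frac3a(H^2+n^4)+3n^2\Big)dx\le C\mathcal N^2 .
\]
As $\sigma a/(a+R)\le2n^2+2a$, the first inequality follows.

By \eqref{eq:tau}, $(\log(1+\tau))'\le\tau$. Integrating from a minimum of
$\tau$, we get $\log(1+\tau)\le(1+1/L)\Phi$. Integration of \eqref{eq:tau} over
$\T$ then gives
\[
  \int_\T(d^2+H)^2\,dx=\int_\T(\tau+\tau^2)\,dx\le Ce^{C\Phi}.
\]
Thus $d$ and $\rho$ in $L^4$, and $H$ and $\sigma$ in $L^2$, are bounded by
$Ce^{C\Phi}$. The same holds for $h=(\frac12+H+\sigma)d$ in $L^1$. By
\eqref{eq:sd} we have $m=h-d'$, so
\[
  u=K*h-K'*d,\qquad u'=K'*h+d-K*d .
\]
This proves the second inequality.
\end{proof}

\subsection{Evolution of the Floquet exponent}

\begin{lemma}\label{lem:Phi}
For a smooth solution of \eqref{eq:mH} with $H>0$,
\[
  \Big|\frac{d\Phi}{dt}\Big|\le\frac14\sqrt{L\Phi}.
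\]
\end{lemma}

\begin{proof}
Give the functions constructed above the index $+$. Apply the same construction
to $m(-x)$ and $H(-x)$, replace $x$ by $-x$ in the result, and give these
functions the index $-$. Put $\alpha_\pm=e^{\mp x/2}\psi_\pm$,
$\eta_\pm=e^{\mp x/2}\chi_\pm$, and $Q=\frac14+H^2$. Then
\begin{equation}\label{eq:alpha}
  \alpha_\pm''=Q\alpha_\pm+2m\eta_\pm,\qquad
  \pm\eta_\pm'=H\eta_\pm-m\alpha_\pm,
\end{equation}
and $\alpha_\pm'=\mp(\frac12+\sigma_\pm)\alpha_\pm$,
$\eta_\pm=d_\pm\alpha_\pm$. We introduce the products
\begin{gather*}
  \Omega=\alpha_-\alpha_+,\qquad N=\eta_-\eta_+,\qquad
  W=\eta_+\alpha_-'+\eta_-\alpha_+',\\
  \Sigma=\eta_+\alpha_-+\eta_-\alpha_+,\qquad D=\eta_+\alpha_--\eta_-\alpha_+ .
\end{gather*}
By \eqref{eq:alpha}, the positive quantity
\[
  \alpha_-'\alpha_+-\alpha_-\alpha_+'+2\eta_-\eta_+
  =\Omega\big(1+\tau_++\tau_-+(d_++d_-)^2\big)
\]
does not depend on $x$. We normalize $(\alpha_-,\eta_-)$ so that it equals one.
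Then $0<\Omega\le1$ and all five products are periodic. Since
$(\log\Omega)'=\sigma_--\sigma_+$, we also have $\int_\T\sigma_-\,dx=\Phi$.
Differentiation, using \eqref{eq:alpha}, gives
\begin{gather}
  N'=mD,\qquad\Sigma'=W+HD,\label{eq:id1}\\
  \Omega'''-\Omega'=2(H^2)'\Omega+4H^2\Omega'+2(m\Sigma)'+4mW,\label{eq:id2}\\
  (\eta_-\alpha_+'-\eta_+\alpha_-')'=m\Omega'-HW-QD .\label{eq:id3}
\end{gather}

Let a dot denote the time derivative, and put
$J=\alpha_-'\dot\alpha_+-\alpha_-\dot\alpha_+'+2\eta_-\dot\eta_+$. By the
normalization,
\[
  J=\partial_t\log\alpha_++\Omega(\dot\sigma_++2d_-\dot d_+),
\]
so that $J(L)-J(0)=-\dot\Phi$. On the other hand, \eqref{eq:alpha} and its time
derivative give $J'=-\dot Q\Omega-2\dot m\Sigma+2\dot HN$. We insert
\eqref{eq:mH} and integrate by parts:
\begin{align*}
  \dot\Phi&=\int_\T\big(\dot Q\Omega+2\dot m\Sigma-2\dot HN\big)\,dx\\
  &=\int_\T u\big((H^2)'\Omega+2H^2\Omega'+m'\Sigma+3m\Sigma'-2HN'\big)\,dx
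    +\frac12\int_\T H\Sigma'\,dx .
\end{align*}
By \eqref{eq:id1} and \eqref{eq:id2}, the factor that multiplies $u$ equals
$\frac12(\Omega'''-\Omega')$. This is where the value $b=3/2$ is needed. The
first integral is therefore $-\frac12\int_\T m\Omega'\,dx$. By \eqref{eq:id3}
and \eqref{eq:id1},
\[
  \int_\T m\Omega'\,dx=\int_\T(HW+QD)\,dx
  =\int_\T\Big(H\Sigma'+\frac14D\Big)dx .
\]
The terms with $H\Sigma'$ cancel, and we are left with
\[
  \dot\Phi=-\frac18\int_\T D\,dx=-\frac18\int_\T\Omega(d_+-d_-)\,dx .
\]
The lemma follows, since $\Omega\le1$ and $\int_\T d_\pm^2\,dx\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:32}]
Let $(u,\rho)$ be a global smooth solution of \eqref{eq:two} with $\rho>0$, and
write $\mathcal N_0=\mathcal N(0)$. The two lemmas give
$\sqrt{\Phi(t)}\le C(\mathcal N_0+t)$, and hence
\[
  \mathcal N(t)\le C\exp\big(C(\mathcal N_0+t)^2\big).
\]
For $\kappa>0$, the pair $(\kappa u(\kappa t,x),\kappa\rho(\kappa t,x))$ is
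again a solution. We apply the estimate to it at time $t/\kappa$, with
$\kappa=\sqrt{1+t\mathcal N_0}/\mathcal N_0$. Both $\kappa\mathcal N_0$ and
$t/\kappa$ are at most $\sqrt{1+t\mathcal N_0}$, and $1/\kappa\le\mathcal N_0$.
We obtain
\begin{equation}\label{eq:growth2}
  \mathcal N(t)\le C\mathcal N_0\exp(Ct\mathcal N_0).
\end{equation}

Now let $u_0\in W^{1,4}(\T)$ and take $(u^n,\rho^n)$ as in
Corollary~\ref{cor:vanish}. Their initial norms $\mathcal N_0$ converge to
$\norm{u_0}_{W^{1,4}}$. By \eqref{eq:growth2} and weak lower semicontinuity,
\eqref{eq:growth} holds for all $t<T_*(u_0)$. If $T_*(u_0)$ were finite, $u$
would be bounded, contrary to Theorem~\ref{th:wp}.
\end{proof}

\end{document}
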